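\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}

\title{A short proof for connected domination in grid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goto and Kobayashi determined the connected domination number of the $m\times n$
grid graph for all $m,n\ge 4$. We give a short, self-contained proof of their
formula. We allow arbitrary vertex sets, and charge a set one unit for each of its
vertices, each of its components and each vertex that it fails to dominate. A single
counting inequality shows that either the first three rows or the first three
columns can be removed with a prescribed saving, and the lower bound follows by
induction.
\end{abstract}

\section{Introduction}\label{sec:intro}

A {\em connected dominating set} ({\em CDS}) of a graph is a set of vertices that
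induces a connected subgraph and contains a neighbor of every vertex outside it. The
smallest size of a CDS is the {\em connected domination number}. In a connected
graph with at least three vertices, this is also the smallest number of non-leaves
in a spanning tree. We write $\gamma_{m,n}$ for the connected domination number of
the $m\times n$ grid graph.

\medskip\noindent
\textbf{Previous Results and Our Results.}~~~
Fujie~\cite{F} proved that $\gamma_{m,n}\ge\lceil mn/3\rceil$ and obtained upper
bounds from comb-shaped sets. Li and Toulouse~\cite{LT} settled grids with at most
four rows and grids with six rows. For $m,n\ge4$, Srinivasan and
Narayanaswamy~\cite{SN} raised the lower bound to
$\lceil (mn+2\lceil\min\{m,n\}/3\rceil)/3\rceil$. Goto and Kobayashi~\cite{GK} then
found the exact value. Our contribution is a new proof of their theorem.

\begin{THM}[Goto and Kobayashi]\label{THM:main}
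For all $m,n\ge4$,
\[
\gamma_{m,n}=
\begin{cases}
(mn+\min\{m,n\})/3 & \text{if } 3\mid m \text{ and } 3\mid n,\\
(mn+m)/3 & \text{if } 3\mid m \text{ and } 3\nmid n,\\
(mn+n)/3 & \text{if } 3\nmid m \text{ and } 3\mid n,\\
\lceil (mn+m+n)/3\rceil-1 & \text{if } 3\nmid m \text{ and } 3\nmid n.
\end{cases}
\]
\end{THM}

The last case is written differently in~\cite{GK}. With $r=m\bmod 3$ and
$s=n\bmod 3$, the value given there is
\begin{equation}\label{eq:GK}
\frac{mn-rs}{3}+(r+s-1)+\Bigl(\Bigl\lfloor\frac m3\Bigr\rfloor
+\Bigl\lfloor\frac n3\Bigr\rfloor-1\Bigr),
\end{equation}
where the term $r+s-1$ is listed as $1,2,3$ for $rs=1,2,4$. Three times this integer
is $mn+m+n-2-(2-r)(2-s)$, which is $mn+m+n-2$ or $mn+m+n-3$. So the two forms agree.

\medskip\noindent
\textbf{Our Ideas.}~~~
The difficulty lies in the lower bound. The proof in~\cite{GK}, the only earlier one
that we know, moves a minimum CDS into a normal form by a long sequence of local
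exchanges. Every exchange has to preserve both domination and connectivity, and this
leads to an extensive case analysis.

We preserve neither property. Instead, we give every vertex set a cost: its size,
plus its number of components, plus the number of vertices that it leaves
undominated. A CDS $D$ has cost $|D|+1$. With this cost we can cut off three rows of
length $m$, make one kind of repair along the cut, and save at least $m+1$. The cut
needs one condition at a corner of the grid. If that condition fails for rows, then
it holds for columns. No normal form or minimality assumption is needed.

We take from~\cite{GK} the plan of starting at a corner and advancing by three rows
or three columns at a time. The sets in Sec.~\ref{sec:up} are also theirs, up to
symmetry, and extend Fujie's combs. Counting components and undominated vertices
together is familiar from the greedy algorithm of Guha and Khuller~\cite{GuK}, who
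call them {\em pieces}. The new steps are the counting inequality of
Sec.~\ref{sec:strip} and the reduction of Sec.~\ref{sec:peel}.

\medskip\noindent
\textbf{Related Results.}~~~
Computing the connected domination number is NP-hard for general graphs~\cite{GJ},
and also for subgraphs of grids~\cite{CCJ}. The determination of the ordinary
domination number of grids was completed by Gon\c{c}alves et al.~\cite{GPRT}, who
bounded the wasted domination near the boundary by computer. The bound of~\cite{SN}
adapts their loss function to connected sets. Our proof uses none of these results.

\section{Notation and Definitions}\label{sec:notation}

For integers $m,n\ge1$, the grid graph $G_{m,n}$ has the vertices $(x,y)$ with
$1\le x\le m$ and $1\le y\le n$. Two vertices are adjacent if they are at Euclidean
distance one. The vertex $(x,y)$ lies in {\em column} $x$ and {\em row} $y$, and
row~$1$ is the bottom row. {\em Transposing} means exchanging the two coordinates. A
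vertex {\em dominates} itself and its neighbors, and a set dominates whatever its
members dominate.

For a vertex set $X$, let $c(X)$ be the number of components of the subgraph induced
by $X$, with $c(\emptyset)=0$. For disjoint sets $X$ and $Y$, let $e(X,Y)$ be the
number of edges between them. Adding an edge to a graph lowers the number of
components by at most one, so
\begin{equation}\label{eq:glue}
c(X\cup Y)\ge c(X)+c(Y)-e(X,Y).
\end{equation}

\section{Upper Bounds}\label{sec:up}

\begin{LMA}\label{LMA:up}
For all $m,n\ge4$, the graph $G_{m,n}$ has a CDS of the size stated in
Theorem~\ref{THM:main}.
\end{LMA}

\begin{proof}
Write $m=3a+r$ and $n=3b+s$ with $r,s\in\{0,1,2\}$. Let $K$ be the comb consisting
of row $2$ and the vertices $(x,y)$ with $x\in\{2,5,\dots,3a-1\}$ and $3\le y\le n$.
It is connected, it dominates the first $3a$ columns, and $|K|=m+a(n-2)$. If $r=0$,
then $K$ is a CDS of size $(mn+m)/3$. Together with transposition, this gives the
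first three cases.

If $r,s\in\{1,2\}$, add to $K$ the two sets
\begin{align*}
L&=\{(x,3j-1)\mid 3a\le x\le m,\ 2\le j\le b\},\\
Z&=\{(m,y)\mid 3b\le y\le 3b+r+s-2\}.
\end{align*}
Each row of $L$ is attached to column $3a-1$, and $Z$ is attached to
$(m,3b-1)\in K\cup L$. The set $K\cup L$ dominates everything except the top right
$r\times s$ block. The set $Z$ dominates this block, because it reaches row $n-1$ if
$r=1$ and row $n$ if $r=2$. Thus $K\cup L\cup Z$ is a CDS. Its size is
\[
m+a(n-2)+(b-1)(r+1)+(r+s-1)=(3ab+as+br)+(r+s-1)+(a+b-1),
\]
which is~\eqref{eq:GK}.
\end{proof}

\section{Lower Bounds}\label{sec:low}

\subsection{Cost and Breaks}\label{sec:cost}

Let $m,n\ge1$, and let $D$ be any set of vertices of $G_{m,n}$. Write $u(D)$ for the
number of vertices that $D$ does not dominate. The {\em cost} of $D$ is
\[
\varphi(D)=|D|+c(D)+u(D).
\]
Let $D_y$ be the part of $D$ in row $y$, and let $u_y$ be the number of undominated
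vertices in row $y$. For $y>n$ we set $D_y=\emptyset$ and $u_y=0$. Put
$B=D_1\cup D_2\cup D_3$.

We call $x\in\{1,\dots,m-1\}$ a {\em break} if $(x+1,1)$ belongs to $D$ and is the
only vertex of $D$ that dominates $(x,1)$. A break $x$ is {\em bridged} if the three
vertices $(x-1,3)$, $(x,3)$, $(x+1,3)$ belong to $D$, and these vertices then form
its {\em bridge} (Fig.~\ref{fig:break}). Let $t$ be the number of bridged breaks.

If $x$ is a break, then $(x+1,1)\in D$, so neither $x+1$ nor $x+2$ is a break. Hence
distinct breaks differ by at least three, and the bridges are pairwise disjoint.

\begin{figure}[ht]
\[
\begin{array}{c|ccc}
3&\cdot&\cdot&\cdot\\
2&\cdot&\times&\cdot\\
1&\times&\times&\bullet\\ \hline
 &x-1&x&x+1
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
3&\bullet&\bullet&\bullet\\
2&\cdot&\times&\cdot\\
1&\times&\times&\bullet\\ \hline
 &x-1&x&x+1
\end{array}
\]
\caption{A break (left) and a bridged break (right). Bullets are in $D$, crosses are
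not in $D$, and dots are unrestricted.}
\label{fig:break}
\end{figure}

\subsection{Overview of the Lower Bound Proof}\label{sec:overview}

We will prove the following statement about arbitrary vertex sets.
Sec.~\ref{sec:strip} gives a count in the bottom three rows, Sec.~\ref{sec:peel}
uses it to remove these rows, and Sec.~\ref{sec:ind} carries out the induction.

\begin{LMA}\label{LMA:cost}
For all $m,n\ge1$ and every vertex set $D$ of $G_{m,n}$, at least one of the
following holds:
\begin{itemize}
\item[(a)] $3\varphi(D)\ge mn+m+n$;
\item[(b)] $3\mid m$ and $3\varphi(D)\ge mn+m$, with strict inequality if $D$ meets
column $m-2$;
\item[(c)] $3\mid n$ and $3\varphi(D)\ge mn+n$, with strict inequality if $D$ meets
row $n-2$.
\end{itemize}
\end{LMA}

This gives the lower bound, which together with Lemma~\ref{LMA:up} proves
Theorem~\ref{THM:main}.

\begin{LMA}\label{LMA:low}
For all $m,n\ge4$, every CDS $D$ of $G_{m,n}$ has at least the size stated in
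Theorem~\ref{THM:main}.
\end{LMA}

\begin{proof}
We have $\varphi(D)=|D|+1$. The set $D$ meets one of the bottom two rows and one of
the top two rows. Since $D$ is connected and $n\ge4$, it meets row $n-2$. Likewise
it meets column $m-2$. Now apply Lemma~\ref{LMA:cost}.

If $3\nmid mn$, then (a) holds, and so $|D|\ge\lceil(mn+m+n)/3\rceil-1$. If
$3\mid mn$, then each of (a), (b) and (c) gives $3|D|+3>mn+\ell$ for some
$\ell\in\{m,n\}$ with $3\mid\ell$. Both sides are multiples of three, so
$|D|\ge(mn+\ell)/3$.
\end{proof}

\subsection{The Bottom Three Rows}\label{sec:strip}

\begin{LMA}\label{LMA:strip}
If $n\ge2$ and $1$ is not a break, then
\begin{equation}\label{eq:strip}
|D_1|+|D_2|+c(B)+u_1+u_2+t\ \ge\ m+1.
\end{equation}
\end{LMA}

\begin{proof}
Let $k$ be the number of breaks, and put $M=D_2\cup D_3$. Let $\varepsilon=1$ if
$(m,1)\in D$, and $\varepsilon=0$ otherwise. We count once in row $1$ and once in
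row $2$.

\smallskip\noindent
{\bf Row 1.}
Among the vertices of row $1$ outside $D$, exactly $|D_2|-e(D_1,M)$ have their upper
neighbor in $D$. Exactly $c(D_1)-\varepsilon$ have their left neighbor in $D$,
namely one after each component of $D_1$ that does not end in column $m$. Every
other vertex of row $1$ outside $D$ is undominated or lies at a break. Hence
\begin{equation}\label{eq:row1}
m\le |D_1|+|D_2|-e(D_1,M)+c(D_1)-\varepsilon+u_1+k.
\end{equation}

\smallskip\noindent
{\bf Row 2.}
Let $X$ consist of the breaks that are not bridged, together with $m+1$ if
$\varepsilon=0$. Then $|X|=k-t+1-\varepsilon$, and every $x\in X$ is at least $2$ by
hypothesis. Distinct elements of $X$ differ by at least three. This includes the
element $m+1$, because $(m,1)\notin D$ forces every break to be at most $m-2$.

For $x\in X$, neither $(x-1,1)$ nor $(x,2)$ belongs to $D$. So either $(x-1,2)$ is
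undominated, or it is dominated by a vertex $v_x\in M$ in column $x-2$ or $x-1$.

The vertices $v_x$ lie in distinct components of $M$. Indeed, if $x<x'$, then $x$ is
a break, and $v_x$ and $v_{x'}$ lie strictly on opposite sides of column $x$. As
$(x,2)\notin D$, a path in $M$ can cross this column only through
$(x-1,3),(x,3),(x+1,3)$. This is impossible because $x$ is not bridged. Therefore
\begin{equation}\label{eq:row2}
k-t+1-\varepsilon\le c(M)+u_2.
\end{equation}

\smallskip
By~\eqref{eq:glue}, we have $c(D_1)+c(M)-e(D_1,M)\le c(B)$. Adding~\eqref{eq:row1}
and~\eqref{eq:row2} now gives~\eqref{eq:strip}.
\end{proof}

\subsection{Removing Three Rows}\label{sec:peel}

\begin{LMA}\label{LMA:peel}
Suppose that $n\ge2$ and that $1$ is not a break.
\begin{itemize}
\item[(i)] If $n\le3$, then $\varphi(D)\ge m+1$. The inequality is strict if $n=3$
and $D$ meets row $1$.
\item[(ii)] If $n\ge4$, let $G'\cong G_{m,n-3}$ be the grid formed by rows
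$4,\dots,n$. Then $G'$ has a vertex set $D'\supseteq D\setminus B$ whose cost in
$G'$ satisfies $\varphi(D')\le\varphi(D)-(m+1)$.
\end{itemize}
\end{LMA}

\begin{proof}
{\bf (i):}
Here $D=B$, so~\eqref{eq:strip} gives $\varphi(D)\ge m+1+(|D_3|-t)+u_3$. The bridges
are disjoint, so $t\le|D_3|/3$ and $\varphi(D)\ge m+1$. If $n=3$ and equality holds,
then $D_3=\emptyset$ and $u_3=0$, and hence $D$ contains all of row $2$. Since
$|D|\le\varphi(D)-1=m$, it contains nothing else.

\smallskip\noindent
{\bf (ii):}
Put
\[
D'=(D\setminus B)\cup\{(x,4)\mid x\text{ is a bridged break}\}.
\]
There are $|D_3|-3t$ vertices of $D_3$ outside the bridges. Let $f$ of them have
their upper neighbor in $D'$. We bound the three terms of $\varphi(D')$ in turn.
First,
\begin{equation}\label{eq:size}
|D'|\le|D|-|D_1|-|D_2|-|D_3|+t.
\end{equation}

Next, every added vertex has a neighbor in $D$, so $c(B\cup D')\le c(D)$. In the
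subgraph induced by $B\cup D'$, delete every edge that goes up from an end
$(x\pm1,3)$ of a bridge. This does not change the components, because the path
$(x\pm1,3),(x,3),(x,4),(x\pm1,4)$ remains. Only $t+f$ edges between $B$ and $D'$ are
left. As in~\eqref{eq:glue}, we get $c(B\cup D')\ge c(B)+c(D')-t-f$, and so
\begin{equation}\label{eq:comp}
c(D')\le c(D)-c(B)+t+f.
\end{equation}

Finally, a vertex of $G'$ that is dominated by $D$ but not by $D'$ lies directly
above a vertex of $D_3$ and is not in $D'$. It does not lie above a bridge, since
the three vertices above the bridge at $x$ are dominated by $(x,4)$. So there are at
most $|D_3|-3t-f$ such vertices. Counting $u(D')$ in $G'$, we obtain
\begin{equation}\label{eq:undom}
u(D')\le u(D)-u_1-u_2+|D_3|-3t-f.
\end{equation}

The sum of~\eqref{eq:size}, \eqref{eq:comp} and~\eqref{eq:undom} is
\[
\varphi(D')\le\varphi(D)-\bigl(|D_1|+|D_2|+c(B)+u_1+u_2+t\bigr),
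\]
and Lemma~\ref{LMA:strip} completes the proof.
\end{proof}

\subsection{Induction}\label{sec:ind}

\begin{proof}[Proof of Lemma~\ref{LMA:cost}]
We use induction on $m+n$. If $m=n=1$, then $\varphi(D)\ge1$ and (a) holds.

Otherwise we may assume that $n\ge2$ and that $1$ is not a break. Indeed, if $n=1$
or $1$ is a break, then $m\ge2$ and $(1,2)\notin D$. After transposing we then have
$n\ge2$ and $(2,1)\notin D$, so $1$ is not a break. Transposing preserves (a) and
exchanges (b) with (c).

We can therefore apply Lemma~\ref{LMA:peel}. For $n=2$ it gives (a), and for $n=3$
it gives (c). For $n\ge4$ it gives a set $D'$ in $G'\cong G_{m,n-3}$ with
\[
3\varphi(D)-mn\ \ge\ \bigl(3\varphi(D')-m(n-3)\bigr)+3.
\]
By induction, $D'$ satisfies (a), (b) or (c) in $G'$.
\begin{itemize}
\item If $D'$ satisfies (a), the right-hand side is at least $m+n$, so $D$
satisfies (a).
\item If $D'$ satisfies (b), then $3\mid m$ and the right-hand side is at least
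$m+3$, so $D$ satisfies (b).
\item If $D'$ satisfies (c), then $3\mid n$, $n\ge6$, and the right-hand side is at
least $n$. If $D$ meets row $n-2$, then $D'\supseteq D\setminus B$ meets the same
row, which is the third row from the top of $G'$. The right-hand side then exceeds
$n$. So $D$ satisfies (c).\qedhere
\end{itemize}
\end{proof}

\end{document}
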